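\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hh}{\mathfrak h}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title{Asymptotic Motions of a Mean Field Impurity\\ in a Fermi Sea of Finite Bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the time-dependent Hartree--Fock equations for an interacting level coupled to a partly filled band of width $W$. The interaction, the hybridization and the excitation energy may all be large. We prove that, outside a set of times of density zero, each occupation number approaches the set of functions which are either constant or periodic with frequency at least $W$. The exceptional times are needed only if the frequency $W$ itself appears in the limit. Nonconstant periodic solutions do exist. The classification follows from a theorem on prescribed driving, which also shows that every non-periodic almost periodic drive heats the Fermi sea at a linear rate, however weak or fast it is. The proof combines causality with a count of the number of states that the band can carry per unit time.
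\end{abstract}

\section{Introduction}

Consider the time-dependent Hartree--Fock equations of Anderson's impurity model \cite{An},
\begin{equation}\label{HF}
\begin{gathered}
i\partial_t\gamma_\alpha=[H_0+V(a_\alpha),\gamma_\alpha],\qquad n_\alpha=\la d,\gamma_\alpha d\ra,\qquad \alpha=\uparrow,\downarrow,\\
a_\uparrow=\e_d+\lambda n_\downarrow,\qquad a_\downarrow=\e_d+\lambda n_\uparrow .
\end{gathered}
\end{equation}
The density matrices $0\le\gamma_\alpha\le1$ act on $\hh=\mathbb C\oplus L^2(B)$, where the interval $B=[\e_-,\e_+]$ is the band and $d=(1,0)$ is the impurity state. The numbers $\e_d,\lambda$ are real. The operator $H_0$ vanishes on $d$ and is multiplication by $\e$ on $L^2(B)$, and
\[
V(a)=a\,|d\ra\la d|+|d\ra\la g|+|g\ra\la d|,\qquad g\in L^2(B).
\]
We put the Fermi energy at $0$, so that the Fermi sea is $\Pi=1_{(-\infty,0)}(H_0)$. As in \cite{FLLS}, the excitation energy of a state is
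\[
\cE(\gamma)=\Tr H_+^{1/2}\gamma H_+^{1/2}+\Tr H_-^{1/2}(1-\gamma)H_-^{1/2},\qquad H_\pm=\max(\pm H_0,0).
\]
System \eqref{HF} is an ordinary differential equation in the space of bounded operators. It conjugates each $\gamma_\alpha$ by a unitary, so its solutions exist for all $t\in\R$. They conserve the energy
\begin{equation}\label{energy}
\sum_\alpha\big(\cE(\gamma_\alpha)+2\,\mathrm{Re}\la d,\gamma_\alpha g\ra+\e_d\,n_\alpha\big)+\lambda n_\uparrow n_\downarrow .
\end{equation}

We ask which motions of the impurity can last forever. The impurity loses energy by creating particle-hole pairs, but a pair cannot carry more than the bandwidth
\[
W=\e_+-\e_- .
\]
Fast oscillations may therefore survive, and it is not evident whether quasi-periodic or chaotic ones can. We work under three assumptions.

\medskip
\noindent{\bf Assumption A0}: The band is partly filled: $\e_-<0<\e_+$.

\noindent{\bf Assumption A1}: The function $g$ is bounded. It is continuous and positive on an open set $B'\subset B$ such that $B\setminus B'$ is finite.

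\noindent{\bf Assumption A2}: The initial states have finite excitation energy.
\medskip

Assumption A1 holds for a flat band and for a level attached to the end of a tight binding chain. Nothing is assumed about bound states or thresholds.

Let $\cD$ be a closed ball in $L^\infty(\R;\R)$, large enough to contain the functions under discussion. It is compact in the weak-$*$ topology, and we fix a metric $\dist$ for this topology. Write $\theta_ta=a(t+\cdot)$. A {\it limit profile} of $a$ is a limit of $\theta_{t_k}a$ along a sequence $t_k\to\infty$. The functions $n_\alpha$ are Lipschitz, so for them this convergence is locally uniform. Put
\[
p_*=2\pi/W,\qquad \cP=\{a\in\cD:\ \theta_pa=a\text{ for some }0<p\le p_*\}.
\]
The set $\cP$ is closed and contains the constants.

\begin{theorem}\label{T1}
Assume A0--A2 and $\lambda\ne0$. Let $n$ be either of the occupation numbers of a solution of \eqref{HF}. Then
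\begin{equation}\label{mean}
\lim_{T\to\infty}\frac1T\int_0^T\dist(\theta_tn,\cP)\,dt=0 .
\end{equation}
Every limit profile $n_\infty$ has no spectrum in $(-W,W)\setminus\{0\}$, and it belongs to exactly one of the following classes.

I. $n_\infty$ is constant.

II. $n_\infty$ is nonconstant and periodic, with minimal period less than $p_*$.

III. There is a compact set $\cP_*\subset\cD$ of functions of minimal period $p_*$ such that $\frac1{2T}\int_{-T}^T\dist(\theta_tn_\infty,\cP_*)\,dt\to0$.

If class III does not occur, then $\dist(\theta_tn,\cP)\to0$ as $t\to\infty$.
\end{theorem}

The nonlinearity enters the proof only through the conservation of \eqref{energy}. The main work concerns the linear equation with a prescribed drive $a\in\cD$,
\begin{equation}\label{lin}
i\partial_t\gamma=[H_0+V(a(t)),\gamma].
\end{equation}

\begin{theorem}\label{T2}
Assume A0--A2 and let $\gamma(t)$ solve \eqref{lin}.

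(a) If $\liminf_{t\to\infty}\cE(\gamma(t))<\infty$, then all conclusions of Theorem \ref{T1} hold with $a$ in place of $n$.

(b) If $\liminf_{T\to\infty}\frac1T\int_0^T\dist(\theta_ta,\cP)\,dt>0$, then $\liminf_{t\to\infty}\cE(\gamma(t))/t>0$.

(c) If $a$ has a period $p<p_*$ and $\gamma(0)=\Pi$, then $\cE(\gamma(t))$ is bounded.
\end{theorem}

Part (b) applies to every uniformly recurrent $a\notin\cP$, because the orbit closure of such a function is disjoint from $\cP$. Examples are sums of two cosines with incommensurate frequencies, and the Fibonacci and Thue--Morse step functions. Part (c) shows that the number $W$ is optimal. Class II is also present in the nonlinear problem.

\begin{theorem}\label{T3}
Assume A0--A1, and suppose that $H_0+V(\e_d)$ has eigenvalues $E_-<\e_-$ and $E_+>\e_+$, as it does when $\|g\|_2$ is large. For all small $\lambda$, system \eqref{HF} has a periodic solution of finite energy for which $n_\uparrow=n_\downarrow$ is of class II.
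\end{theorem}

We recall what was known. For $\lambda=0$, the beating of bound states produces undamped oscillations \cite{DS,St}. For self-consistent equations, convergence to a steady state was proved by Cornean and Moldoveanu \cite{CM} for weak interaction under spectral assumptions. Their setting allows a bias, which ours does not. Long-lived oscillations have been found numerically in mean field transport \cite{Ku,Kh} and for classical spins in a Fermi sea \cite{EP}. We know of no earlier classification at arbitrary coupling. Periodically driven free fermions are studied in \cite{AF}, and a transition at a driving frequency equal to the bandwidth was found in \cite{GSCL} for a driven point contact. Theorem \ref{T2}(c) is an effect of this kind. For quasi-periodic driving of lattice systems, \cite{EHD} gives upper bounds on the heating rate; Theorem \ref{T2}(b) is a bound in the opposite direction.

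We now describe the proof. Its outline, to constrain the time spectrum of limit trajectories and then prove rigidity, is that of Komech and Komech \cite{KK}. Their rigidity argument uses the Titchmarsh theorem and needs a bounded spectrum. Here the allowed spectrum is unbounded in both directions, and we argue differently. The central object is the amplitude $G(t,t')$ for a particle which is on the impurity at time $t'$ to be found there at time $t$. The steps are
\[
\text{bounded energy}\ \longrightarrow\ \text{gap for }G\ \longrightarrow\ \text{separated frequencies}\ \longrightarrow\ \text{periodicity}.
\]

A limit profile cannot move particles across the Fermi energy. By causality, this implies that $t\mapsto G(t,t-s)$ has no nonzero frequencies in $(-W,W)$, for every delay $s$. Consequently, signals injected at the impurity within one frequency window of length $W$ are mapped isometrically into $\hh$.

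Suppose that $G$ contains a frequency $\sigma$. Then the whole window $\sigma+B$ communicates with the band. The window and the band have the same length, so they carry the same number of states per unit time. Thus the window uses up the capacity of the band, and no room is left for a second frequency within distance less than $W$ of $\sigma$. This count is in the spirit of Landau's density theorem \cite{La}. Finally, the F.~and M.~Riesz theorem shows that the frequencies form a group.

Some questions are left open. We do not know whether the profiles of class III are themselves periodic. We do not prove convergence to a single orbit, or that the two spins have a common period. Impurities with several mixed orbitals would require a matrix version of the count.

\section{Preliminaries}

Inner products are linear in the second argument. For $h\in C_c^\infty(\R)$ let
\[
F_h(t)=\int h(\omega)e^{-i\omega t}\,d\omega .
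\]
The {\it spectrum} of a bounded function $\varphi$ is the complement of the largest open set $O$ such that $\int\overline{F_h}\,\varphi\,dt=0$ for all $h\in C_c^\infty(O)$. A bounded function with spectrum in $\{0\}$ is constant, and one with spectrum in $(2\pi/p)\Z$ has period $p$. The interior of $B$ is denoted by $B^\circ$.

\subsection{The propagator and the energy}

For $a\in\cD$ let $U_a(t,t')$ be the unitary propagator of $H_0+V(a(t))$. It satisfies $U_{\theta_ra}(t,t')=U_a(t+r,t'+r)$. Define
\begin{equation}\label{G}
b_a(t)=U_a(0,t)d,\qquad G_a(t,t')=\la d,U_a(t,t')d\ra=\la b_a(t),b_a(t')\ra .
\end{equation}

The map $(t,a)\mapsto\theta_ta$ is continuous on $\R\times\cD$. The matrix elements of $U_a(t,t')$ are continuous in $(a,t,t')$. Indeed, they are uniformly Lipschitz in $t,t'$. Their Dyson series in $a$ converges uniformly on $\cD$, and its $k$-th term is the integral of $a(t_1)\cdots a(t_k)$ against a fixed $L^1$ function, which is weak-$*$ continuous on $\cD$.

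Since $G_a(t,t-s)=1-i\int_{t-s}^ta+O(s^2)$ uniformly in $t$, we can recover the drive as a weak-$*$ limit:
\begin{equation}\label{recover}
a=\lim_{s\downarrow0}\,i s^{-1}\big(G_a(\cdot,\cdot-s)-1\big).
\end{equation}

\begin{lemma}\label{Lenergy}
If $\gamma(t)$ solves \eqref{lin} and $\cE(\gamma(0))<\infty$, then
\[
\cE(\gamma(t))=\cE(\gamma(0))+\int_0^t\Tr\big(i[V(a(s)),H_0]\,\gamma(s)\big)\,ds .
\]
For solutions of \eqref{HF} satisfying A2, the quantity \eqref{energy} is constant and $\cE(\gamma_\alpha(t))$ is bounded.
\end{lemma}

\begin{proof}
We have $\gamma(t)=e^{-itH_0}(\gamma(0)+R(t))e^{itH_0}$, where
\begin{equation}\label{R}
R(t)=-i\int_0^te^{isH_0}[V(a(s)),\gamma(s)]e^{-isH_0}\,ds
\end{equation}
is of trace class. The free evolution preserves $\cE$, and $\cE(\gamma(0)+R)=\cE(\gamma(0))+\Tr H_0R$. This gives the identity. It follows that the derivative of $\cE(\gamma)+2\,\mathrm{Re}\la d,\gamma g\ra$ is $-a\,\frac{d}{dt}\la d,\gamma d\ra$. Summing over the spins shows that \eqref{energy} is constant. The terms $\cE(\gamma_\alpha)$ in \eqref{energy} are nonnegative and the others are bounded.
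\end{proof}

\subsection{Incoming states}

The two parts of the next lemma are instances of Cook's method and of Kato's smoothness argument \cite{Ka}.

\begin{lemma}\label{Lwave}
(1) The limit $\Omega_af=\lim_{s\to\infty}U_a(0,-s)e^{isH_0}f$ exists for $f\in L^2(B)$ and defines an isometry into $\hh$. If $f=h/g$ with $h\in C_c^\infty(B')$, then
\begin{equation}\label{amp}
\la b_a(t),\Omega_af\ra=-i\int_{-\infty}^tG_a(t,t')F_h(t')\,dt' .
\end{equation}

(2) If $u(t)=\la d,U_a(t,0)\psi\ra$ is square integrable on $(-\infty,0)$, then $\psi\in\Ran\Omega_a$.
\end{lemma}

\begin{proof}
(1) For $f=h/g$ we have $V(a(t))e^{-itH_0}f=F_h(t)d$. Hence
\begin{equation}\label{duh}
U_a(t,t_0)e^{-it_0H_0}f=e^{-itH_0}f-i\int_{t_0}^tF_h(t')\,U_a(t,t')d\;dt' .
\end{equation}
Since $F_h\in L^1$, we may let $t_0\to-\infty$. Such $f$ are dense in $L^2(B)$.

(2) Let $f(t)$ be the band component of $U_a(t,0)\psi$. Then $\frac d{dt}(e^{itH_0}f(t))=-iu(t)e^{itH_0}g$. By the Plancherel theorem,
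\[
\Big\|\int_{t_1}^{t_2}u(t)e^{itH_0}g\,dt\Big\|^2\le2\pi\|g\|_\infty^2\int_{t_1}^{t_2}|u|^2\,dt .
\]
So $e^{itH_0}f(t)$ has a limit $f_-$ as $t\to-\infty$. Also $u(t)\to0$, because $u$ is Lipschitz and square integrable. Thus $\psi=\Omega_af_-$.
\end{proof}

\subsection{Uniqueness theorems}

We use two classical theorems; see \cite{Ko}.

{\it Luzin--Privalov}: a holomorphic function in the upper half-plane with nontangential limit $0$ on a set of positive measure vanishes identically.

{\it F.~and M.~Riesz}: a nonzero finite complex measure on $\R$ whose Fourier transform vanishes on a half-line is absolutely continuous, and its density is nonzero almost everywhere.

\begin{lemma}\label{Lhalf}
Let $(1+s)^{-1}\varphi(s)\in L^2(0,\infty)$, and let $\hat\varphi(\e)=\int_0^\infty e^{i\e s}\varphi(s)\,ds$ as a distribution. Suppose that on some open interval $I$, $\hat\varphi$ is an $L^2$ function which vanishes on a set of positive measure. Then $\varphi=0$.
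\end{lemma}

\begin{proof}
The integral defines a holomorphic function $\Phi$ in the upper half-plane with distributional boundary value $\hat\varphi$. Write $1_I\hat\varphi=k_++k_-$, with $k_\pm$ in the Hardy spaces $H^2$ of the upper and lower half-planes. The functions $\Phi-k_+$ and $k_-$ have the same boundary value on $I$, so they continue each other holomorphically across $I$. Therefore $\Phi$ has nontangential limit $k_++k_-=\hat\varphi$ almost everywhere on $I$, and the Luzin--Privalov theorem applies.
\end{proof}

For $h_1,h_2\in C_c^\infty(\R)$ define the transition amplitude
\[
\cA_{h_1,h_2}(a)=\iint_{t'<t}\overline{F_{h_2}(t)}\,G_a(t,t')\,F_{h_1}(t')\,dt'\,dt .
\]
It is a continuous function on $\cD$.

\begin{lemma}\label{Lcausal}
Let $O_1,O_2\subset\R$ be open, and suppose that $\cA_{h_1,h_2}(a)=0$ for all $h_j\in C_c^\infty(O_j)$. Then, for each $s\ge0$, the spectrum of $t\mapsto G_a(t,t-s)$ is disjoint from $O_2-O_1$.
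\end{lemma}

\begin{proof}
The hypothesis says that the distribution
\[
(\sigma,\e)\longmapsto\int_0^\infty\!\!\int_\R e^{i\sigma t+i\e s}\,G_a(t,t-s)\,dt\,ds
\]
vanishes on the open set $\{\e\in O_1,\ \e+\sigma\in O_2\}$. If $\sigma_0\in O_2-O_1$, this set contains a product of open intervals $I\times I'$ with $\sigma_0\in I$. For $\chi\in C_c^\infty(I)$, the function $\varphi(s)=\int\overline{F_\chi(t)}\,G_a(t,t-s)\,dt$ is bounded and continuous, and $\hat\varphi=0$ on $I'$. By Lemma \ref{Lhalf}, $\varphi(s)=0$ for all $s\ge0$.
\end{proof}

\section{Estimates}

We first bound the transitions across the Fermi energy by the energy absorbed.

\begin{proposition}\label{P1}
Let $h_1,h_2\in C_c^\infty(B'\setminus\{0\})$ be supported on opposite sides of $0$. There is a constant $C$ such that every solution of \eqref{lin} satisfies, for all $T>0$,
\begin{equation}\label{rad}
\int_0^T|\cA_{h_1,h_2}(\theta_ra)|^2\,dr\le C\big(1+\cE(\gamma(0))+\cE(\gamma(T))\big).
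\end{equation}
\end{proposition}

\begin{proof}
Let $f_j=h_j/g$ and $U=U_a(T,0)$. For $0\le r\le T$ put $x_r=e^{irH_0}f_1$ and $y_r=e^{-i(T-r)H_0}f_2$. Let $\psi(t)=U_a(t,0)x_r$. By \eqref{duh} and the equation for $\psi$,
\begin{gather*}
\la d,\psi(t)\ra=-i\int_0^tG_a(t,t')F_{h_1}(t'-r)\,dt',\\
\frac d{dt}\la e^{-i(t-r)H_0}f_2,\psi(t)\ra=-i\,\overline{F_{h_2}(t-r)}\,\la d,\psi(t)\ra .
\end{gather*}
Since $\la f_2,f_1\ra=0$, it follows that
\[
\la y_r,Ux_r\ra=-\iint_{0<t'<t<T}\overline{F_{h_2}(t-r)}\,G_a(t,t')\,F_{h_1}(t'-r)\,dt'\,dt .
\]
The $F_{h_j}$ are Schwartz functions and $|G_a|\le1$. So the right side differs from $-\cA_{h_1,h_2}(\theta_ra)$ by at most $C(1+r)^{-1}+C(1+T-r)^{-1}$.

Suppose that $h_1$ is supported below $0$. From $U=\gamma(T)U+U(1-\gamma(0))$ and $0\le\gamma\le1$ we get
\[
|\la y_r,Ux_r\ra|^2\le C\la y_r,\gamma(T)y_r\ra+C\la x_r,(1-\gamma(0))x_r\ra .
\]
If $S\ge0$ is of trace class and $k\in L^\infty(B)$, the Plancherel theorem applied to the eigenvectors of $S$ gives
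\[
\int_\R\la e^{irH_0}k,Se^{irH_0}k\ra\,dr\le2\pi\|k\|_\infty^2\Tr S .
\]
We use this with $k=|\e|^{-1/2}f_j$ and with the two operators in the definition of $\cE$. This proves \eqref{rad}. If $h_1$ is supported above $0$, we use $U=(1-\gamma(T))U+U\gamma(0)$ instead.
\end{proof}

Call a drive $a$ {\it quiet} if, for every $s\in\R$, the function $t\mapsto G_a(t,t-s)$ has no spectrum in $(-W,W)\setminus\{0\}$. It suffices to check this for $s\ge0$, since $G_a(t,t')=\overline{G_a(t',t)}$. The set $\cQ$ of quiet drives is closed and translation invariant. By A0 and A1,
\[
\big(B'\cap(0,\infty)\big)-\big(B'\cap(-\infty,0)\big)=(0,W).
\]
Hence Lemma \ref{Lcausal} shows that
\begin{equation}\label{quiet}
a\in\cQ\quad\text{if }\cA_{h_1,h_2}(a)=0\text{ for all pairs }h_1,h_2\text{ as in Proposition \ref{P1}}.
\end{equation}

By a {\it window} we mean an open interval of length $W$. Define
\[
J_ah=\frac1{2\pi}\int F_h(t)\,b_a(t)\,dt,\qquad h\in C_c^\infty(\R).
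\]
For a constant drive, $J_ah=h(H_0+V(a))d$. The next proposition says that a quiet drive has a spectral theorem in each window.

\begin{proposition}\label{P2}
To each $a\in\cQ$ there corresponds a probability measure $\nu_a$ on $\R$ with the following properties. It is weakly continuous in $a$, and $\nu_{\theta_ta}=\nu_a$. For every window $I$, the map $J_a$ extends from $C_c^\infty(I)$ to an isometry of $L^2(I,\nu_a)$ into $\hh$. If $h\in L^2(I,\nu_a)$ and $|h|^2d\nu_a\le d\omega$, then
\begin{equation}\label{bessel}
\int_\R\big|\la y,J_a(e^{i\omega t}h)\ra\big|^2\,dt\le2\pi\|y\|^2\qquad\text{for all }y\in\hh .
\end{equation}
\end{proposition}

\begin{proof}
A smooth frequency cutoff supported in $(-W,W)$ turns $G_a(\cdot,\cdot-s)$ into a bounded function with spectrum in $\{0\}$, that is, into a constant. Thus there is a number $C_a(s)$ such that
\begin{equation}\label{C}
\int k(t)\,G_a(t,t-s)\,dt=C_a(s)\int k(t)\,dt
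\end{equation}
for every Schwartz function $k$ whose spectrum is a compact subset of $(-W,W)$. This formula shows that $C_a(s)$ is continuous in $(a,s)$ and unchanged by translations of $a$. Take $k\ge0$ with integral one. Then
\[
C_a(s_1-s_2)=\int k(t)\,\la b_a(t+s_1),b_a(t+s_2)\ra\,dt .
\]
So $C_a$ is positive definite and $C_a(0)=1$. By Bochner's theorem, $C_a(s)=\int e^{-i\omega s}d\nu_a(\omega)$ for a probability measure $\nu_a$.

If $h\in C_c^\infty(I)$, then $k(t)=\overline{F_h(t)}F_h(t-s)$ is admissible in \eqref{C}. Hence
\[
\|J_ah\|^2=\frac1{4\pi^2}\iint\overline{F_h(t)}F_h(t-s)\,C_a(s)\,dt\,ds=\int|h|^2\,d\nu_a .
\]
To prove \eqref{bessel}, let $q=J_a^*y\in L^2(I,\nu_a)$. Then $\la y,J_a(e^{i\omega t}h)\ra$ is the Fourier transform of the measure $\bar qh\,d\nu_a$. Since $|h|^2d\nu_a\le d\omega$, this measure has a density whose norm in $L^2(\R)$ is at most $\|q\|_{L^2(\nu_a)}\le\|y\|$. Now apply the Plancherel theorem.
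\end{proof}

We come to the main step.

\begin{proposition}\label{P3}
Every translation invariant probability measure $P$ on $\cQ$ is carried by $\cP$.
\end{proposition}

\begin{proof}
By ergodic decomposition we may assume that $P$ is ergodic. Then $\nu_a$ is almost surely equal to one measure $\nu$. Let $\rho$ be the density of its absolutely continuous part, and let $N$ be a Lebesgue null set carrying its singular part. Expectation with respect to $P$ is denoted by $\mathbb E$.

We use the quasi-energy operator of \cite{Ho,JL}. Define unitary groups on $L^2(P)$ and on $L^2(P;\hh)$ by
\[
(e^{itL}\varphi)(a)=\varphi(\theta_ta),\qquad(e^{itK}\Psi)(a)=U_a(0,t)\Psi(\theta_ta).
\]
We regard $d$ as a constant element of $L^2(P;\hh)$, so that $(e^{itK}d)(a)=b_a(t)$. Taking the expectation of \eqref{C} shows that $\nu$ is the spectral measure of $K$ in the vector $d$. For a window $I$ we have
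\begin{equation}\label{hK}
(h(K)d)(a)=J_ah\quad\text{almost surely},\qquad h\in L^2(I,\nu).
\end{equation}
Indeed, this holds for $h\in C_c^\infty(I)$, and both sides are isometries.

Let $\Omega:L^2(P;L^2(B))\to L^2(P;\hh)$ act by $\Omega_a$ in each fiber. Since $U_a(0,t)\Omega_{\theta_ta}=\Omega_ae^{itH_0}$, we have
\[
e^{itK}\Omega=\Omega e^{itK_0},\qquad K_0=\e+L .
\]
The operator $K_0$ has purely absolutely continuous spectrum. Put $w=\Omega^*d$.

\medskip\noindent{\it Step 1. Every frequency is coupled to the whole band.}
For $s\ge0$ let $\Gamma_s(a)=G_a(-s,0)$, and let $\beta_s$ be the spectral measure of $L$ in the vector $\Gamma_s$. Set
\[
\beta=\int_0^\infty(1+s)^{-2}\beta_s\,ds,\qquad\Lambda=\supp\beta .
\]
Since $\Gamma_s$ is continuous in $s$, every $\beta_s$ is absolutely continuous with respect to $\beta$. Since the drives are quiet and $\Gamma_0=1$,
\begin{equation}\label{start}
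\Lambda\cap(-W,W)=\{0\}.
\end{equation}

The vectors whose spectral measures are absolutely continuous with respect to $\beta$ form a closed subspace of $L^2(P)$. We embed it isometrically into $L^2(\R,\beta;\ell^2)$ so that $L$ becomes multiplication by $\sigma$. Then $\Gamma_s$ becomes a function $\Gamma(s,\sigma)$, and the definition of $\beta$ gives
\begin{equation}\label{norm}
\int_0^\infty(1+s)^{-2}|\Gamma(s,\sigma)|^2\,ds=1\qquad\text{for $\beta$-almost all }\sigma .
\end{equation}
By \eqref{amp}, for $h\in C_c^\infty(B')$,
\[
\la h/g,w(a)\ra=i\int_0^\infty\Gamma_s(a)\,\overline{F_h(-s)}\,ds .
\]
Thus $w$ is also represented by a function $w(\e,\sigma)$. Using a countable dense family of $h$, we see that for $\beta$-almost all $\sigma$ the function $w(\cdot,\sigma)$ is square integrable and
\[
\frac{w(\e,\sigma)}{g(\e)}=i\int_0^\infty e^{-i\e s}\,\Gamma(s,\sigma)\,ds
\]
as distributions on $B'$. Apply Lemma \ref{Lhalf}, with $\e$ replaced by $-\e$, to the components in $\ell^2$. In view of \eqref{norm} we obtain
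\begin{equation}\label{pos}
m(\e,\sigma):=|w(\e,\sigma)|^2>0\qquad\text{for $(d\e\times\beta)$-almost all }(\e,\sigma)\in B\times\R .
\end{equation}
We put $m=0$ for $\e\notin B$.

\medskip\noindent{\it Step 2. The band accounts for all of $\rho$.}
Let $h$ be bounded and vanish outside $I\setminus N$ for some window $I$, with $|h|^2\rho\le1$. Put $\Psi=h(K)d$. By the invariance of $P$, by \eqref{hK}, and by \eqref{bessel} with $y=d$,
\[
\mathbb E\int|\la d,U_a(-t,0)\Psi(a)\ra|^2\,dt=\mathbb E\int|\la d,(e^{itK}\Psi)(a)\ra|^2\,dt\le2\pi .
\]
Lemma \ref{Lwave}(2) now gives $\Psi\in\Ran\Omega$. These $h$ span a dense subspace of $L^2(\rho\,d\omega)$, so the absolutely continuous component of $d$ lies in $\Ran\Omega$. The singular component is orthogonal to $\Ran\Omega$. Therefore
\begin{equation}\label{complete}
h(K)d=\Omega\,h(K_0)w\qquad\text{for all bounded $h$ which vanish on $N$},
\end{equation}
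and $\rho\,d\omega$ is the spectral measure of $K_0$ in the vector $w$:
\begin{equation}\label{rho}
\rho(\omega)=\int m(\omega-\sigma,\sigma)\,d\beta(\sigma)\qquad\text{for almost all }\omega .
\end{equation}
From \eqref{pos}, \eqref{rho} and Fubini's theorem we draw two conclusions. First, $0<\rho(\e+\sigma)<\infty$ for almost all $(\e,\sigma)\in B\times\R$. Second,
\begin{equation}\label{full}
\rho>0\quad\text{almost everywhere on }\sigma_0+B^\circ,\qquad\text{for each }\sigma_0\in\Lambda,
\end{equation}
because for $\omega\in\sigma_0+B^\circ$ the set $\omega-B^\circ$ is a neighborhood of $\sigma_0$.

\medskip\noindent{\it Step 3. The capacity of the band.}
For a window $I$ and $\e\in B$ define
\[
\kappa_I(\e)=\int_{\{\sigma:\ \e+\sigma\in I\}}\frac{m(\e,\sigma)}{\rho(\e+\sigma)}\,d\beta(\sigma).
\]
We claim that
\begin{equation}\label{cap}
\kappa_I(\e)\le1\qquad\text{for almost all }\e\in B .
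\end{equation}
Let $h=\rho^{-1/2}$ on $(I\setminus N)\cap\{\rho>1/j\}$ and $h=0$ elsewhere. Let $f\in L^2(B)$. By \eqref{hK} and \eqref{complete}, the function $a\mapsto\la\Omega_af,J_a(e^{i\omega t}h)\ra$ is represented by
\[
\sigma\longmapsto e^{it\sigma}\int_Be^{it\e}\,\overline{f(\e)}\,h(\e+\sigma)\,w(\e,\sigma)\,d\e .
\]
Take the expectation of \eqref{bessel} with $y=\Omega_af$, and use the Plancherel theorem in $\e$ for each $\sigma$. The result is
\[
\iint|f(\e)|^2\,|h(\e+\sigma)|^2\,m(\e,\sigma)\,d\beta(\sigma)\,d\e\le\|f\|^2 .
\]
Letting $j\to\infty$ proves \eqref{cap}, since $f$ is arbitrary.

On the other hand, \eqref{rho} shows that $\int_B\kappa_I\,d\e$ is the Lebesgue measure of $I\cap\{\rho>0\}$. For the windows in \eqref{full} this measure is $W$, the length of $B$. So equality holds in \eqref{cap}:
\begin{equation}\label{sat}
\kappa_{\sigma_0+B^\circ}(\e)=1\qquad\text{for almost all }\e\in B,\text{ whenever }\sigma_0\in\Lambda .
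\end{equation}

\medskip\noindent{\it Step 4. Distinct points of $\Lambda$ are at distance at least $W$.}
Suppose that $\sigma_0\in\Lambda$ and $\Lambda\cap(\sigma_0-W,\sigma_0)=\emptyset$. Fix $0<\eta<W/2$ and consider the windows
\[
I=\sigma_0+B^\circ,\qquad I'=I+W-\eta .
\]
Let $\e\in(\e_+-\eta,\e_+)$. If $\sigma\in\Lambda$ and $\e+\sigma\in I$, then $\sigma>\sigma_0-W$. Hence $\sigma\ge\sigma_0$, and so $\e+\sigma\in I'$. Thus everything counted in $\kappa_I(\e)$ is also counted in $\kappa_{I'}(\e)$. By \eqref{cap} and \eqref{sat}, the points with $\e+\sigma\in I'\setminus I$ contribute nothing, for almost all such $\e$.

These points include all $\sigma\in(\sigma_0+\eta,\sigma_0+W-\eta)$. By \eqref{pos}, this interval has $\beta$-measure zero. Letting $\eta\to0$ gives $\Lambda\cap(\sigma_0,\sigma_0+W)=\emptyset$.

The next point of $\Lambda$ to the right of $\sigma_0$, if there is one, therefore satisfies the same hypothesis as $\sigma_0$. Starting from \eqref{start}, we obtain the claim for $\Lambda\cap[0,\infty)$ by induction. The mirror image of this argument, with $\e$ near $\e_-$, treats $\Lambda\cap(-\infty,0]$.

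\medskip\noindent{\it Step 5. $\Lambda$ is a group.}
By Step 4, each $\sigma\in\Lambda$ is an atom of $\beta$, hence an eigenvalue of $L$. By ergodicity its eigenspace is spanned by one function $e_\sigma$ with $|e_\sigma|=1$. Thus
\[
w=\sum_{\sigma\in\Lambda}e_\sigma(a)\,w_\sigma(\e),
\]
and each $w_\sigma$ is nonzero almost everywhere on $B$, by \eqref{pos}.

Fix $\sigma_1,\sigma_2\in\Lambda$ and put $e=e_{\sigma_1}\overline{e_{\sigma_2}}$. Define a finite complex measure $\zeta$ by $\int h\,d\zeta=\la e\,d,h(K)d\ra$. Let $\sigma\in\Lambda$, and let $h$ be bounded and vanish outside $(\sigma+B^\circ)\setminus N$. Then \eqref{complete} and Step 4 give
\begin{equation}\label{zeta}
\int h\,d\zeta=\sum_{\sigma'\in\Lambda}\mathbb E\big[\,\overline{e\,e_{\sigma'}}\,e_\sigma\big]\int_B\overline{w_{\sigma'}(\e)}\,w_\sigma(\e)\,h(\e+\sigma)\,d\e .
\end{equation}
Only $\sigma'=\sigma+\sigma_2-\sigma_1$ can contribute. Taking $\sigma=\sigma_1$ shows that $\zeta\ne0$.

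Suppose that $\sigma_2-\sigma_1\notin\Lambda$. Taking $\sigma=0$ in \eqref{zeta} shows that $\zeta$ vanishes on $B^\circ\setminus N$. Moreover $\bar e$ is an eigenfunction of $L$ with eigenvalue $\sigma_2-\sigma_1$, so it is orthogonal to every $\Gamma_s$. Hence
\[
\int e^{-i\omega s}\,d\zeta=\mathbb E\big[\,\bar e\,\overline{\Gamma_s}\,\big]=0\qquad\text{for all }s\ge0 .
\]
This contradicts the F.~and M.~Riesz theorem. So $\Lambda$ is a group.

By \eqref{start}, $\Lambda\subset(2\pi/p)\Z$ for some $p\le p_*$, and then $e^{ipL}\Gamma_s=\Gamma_s$ for all $s\ge0$. By continuity, $G_a(t,t-s)$ has period $p$ in $t$ for every $a\in\supp P$. By \eqref{recover}, so does $a$.
\end{proof}

Proposition \ref{P3} sees only typical times. To treat an individual quiet drive, we use the fact that it shares the measure $\nu_a$ with its whole orbit closure.

\begin{proposition}\label{P4}
Let $a\in\cQ$. If the closure of $\{\theta_ta:t\in\R\}$ contains a function $q$ with a period $p<p_*$, then $a$ has period $p$.
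\end{proposition}

\begin{proof}
By Proposition \ref{P2}, $\nu_a=\nu_q$. Call this measure $\nu$ and put $\omega_0=2\pi/p>W$. From $b_q(t+p)=U_q(0,p)b_q(t)$ we get
\[
J_q(e^{i\omega p}h)=U_q(0,p)J_qh .
\]
As $J_q$ is isometric on windows, $e^{i\omega p}$ belongs to the spectrum of $U_q(0,p)$ for each $\omega\in\supp\nu$. This unitary operator differs from $e^{ipH_0}$ by a compact operator, so its spectrum outside the arc $e^{ipB}$ is discrete. Hence the open set
\[
O=\R\setminus\big(\supp\nu\cup(B+\omega_0\Z)\big)
\]
is dense in $\R\setminus(B+\omega_0\Z)$.

For $h_2\in C_c^\infty(O)$ we have $J_ah_2=0$, by Proposition \ref{P2} and a partition of unity. Pairing with $\Omega_a(h_1/g)$ and using \eqref{amp}, we find $\cA_{h_1,h_2}(a)=0$ for all $h_1\in C_c^\infty(B')$.

The components of $B+\omega_0\Z$ are closed intervals of length $W$. So if $\sigma\notin\omega_0\Z$, the interval $\sigma+B^\circ$ is not contained in $B+\omega_0\Z$. It then meets $O$ in a nonempty open set, and $\sigma\in O-B'$. By Lemma \ref{Lcausal}, the spectrum of $G_a(\cdot,\cdot-s)$ lies in $\omega_0\Z$ for all $s\ge0$. Now apply \eqref{recover}.
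\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(a), (b) and Theorem \ref{T1}]
Let $P_T=\frac1T\int_0^T\delta_{\theta_ta}\,dt$. Every weak limit of $P_T$ as $T\to\infty$ is an invariant measure carried by the limit profiles of $a$.

(a) By \eqref{rad}, each function $r\mapsto\cA_{h_1,h_2}(\theta_ra)$ of Proposition \ref{P1} is square integrable on $(0,\infty)$. It is uniformly continuous, so it tends to zero. By \eqref{quiet}, all limit profiles are quiet. Their spectral gap follows from \eqref{recover}. By Proposition \ref{P3}, all weak limits of $P_T$ are carried by $\cP$, which gives \eqref{mean}.

Let $a_\infty$ be a limit profile, and let $\cP_*$ be the intersection of its orbit closure with $\cP$. By Proposition \ref{P3}, this compact set carries every invariant probability measure on the orbit closure. In particular it is not empty. If it contains a function with a period less than $p_*$, then $a_\infty$ is of class I or II by Proposition \ref{P4}. Otherwise all its elements have minimal period $p_*$, and $a_\infty$ is of class III. The classes are disjoint, because the orbit of a function of class I or II is compact and contains no function of minimal period $p_*$. If class III is absent, all limit profiles lie in $\cP$, and $\dist(\theta_ta,\cP)\to0$ by compactness.

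(b) Suppose that $\cE(\gamma(T_k))/T_k\to0$ for some $T_k\to\infty$. We may assume that $P_{T_k}\to P$. By \eqref{rad}, every amplitude in Proposition \ref{P1} vanishes on $\supp P$. So $\supp P\subset\cQ$, and $P(\cP)=1$ by Proposition \ref{P3}. This contradicts the hypothesis of (b).

Finally, let $\gamma_\uparrow,\gamma_\downarrow$ solve \eqref{HF}. By Lemma \ref{Lenergy}, part (a) applies to $a_\uparrow$ and $a_\downarrow$. Since $n_\downarrow=(a_\uparrow-\e_d)/\lambda$ and $n_\uparrow=(a_\downarrow-\e_d)/\lambda$, Theorem \ref{T1} follows.
\end{proof}

It remains to show that fast periodic motion does survive.

\begin{proof}[Proof of Theorem \ref{T2}(c)]
Let $M=U_a(p,0)$ and $M_0=e^{-ipH_0}$. Then $M-M_0$ is of trace class, and $\|M^k-M_0^k\|_1\le|k|\,\|M-M_0\|_1$. As $p<p_*$, there is a smooth function $\phi$ on the unit circle with $\phi(e^{-ip\e})=\e$ for $\e\in B$. We have $\phi(M_0)=H_0$, and the Fourier series of $\phi$ shows that $\phi(M)-H_0$ is of trace class.

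The operator $D=M\Pi M^*-\Pi$ is of trace class, and $\Tr D=0$ by \eqref{R}. For $k\ne0$, cyclicity of the trace gives
\[
k\Tr(M^kD)=\Tr[M^k,\Pi]=\Tr[M^k-M_0^k,\Pi]=0 .
\]
Hence $\Tr\phi(M)D=0$. Since $\gamma(jp)-\Pi=\sum_{l=0}^{j-1}M^lDM^{-l}$, we obtain
\begin{equation}\label{bounded}
\cE(\gamma(jp))=\Tr\big(H_0-\phi(M)\big)\big(\gamma(jp)-\Pi\big)\le\|H_0-\phi(M)\|_1 .
\end{equation}
Negative $j$ are treated in the same way, and Lemma \ref{Lenergy} controls the intermediate times.
\end{proof}

The bound \eqref{bounded} can be taken uniform in $a\in\cD$ and in $p$ in compact subsets of $(0,p_*)$. The functional $\cE$ is convex and weakly lower semicontinuous. So a weak limit of the averages $j^{-1}\sum_{l<j}\gamma(lp)$ is a state which commutes with $M$ and satisfies the same energy bound.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $H=H_0+V(\e_d)$, $\omega_0=E_+-E_-$ and $p_0=2\pi/\omega_0<p_*$. The spectrum of $H$ is $B\cup\{E_-,E_+\}$. The eigenvalues $E_\pm$ are simple, and their real normalized eigenvectors $\psi_\pm^0$ are not orthogonal to $d$. The number $z_0=e^{-ip_0E_-}=e^{-ip_0E_+}$ is an isolated double eigenvalue of $e^{-ip_0H}$.

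Let $\mathcal N$ be the set of even $1$-periodic functions with values in $[0,1]$ and Lipschitz constant at most $2p_*\|g\|_2$. It is convex and compact in the uniform norm. Fix a small $\delta>0$. For $n\in\mathcal N$ and $|p-p_0|\le\delta$ put
\[
a(t)=\e_d+\lambda n(t/p),\qquad M=U_a(p,0)=e^{-ipH}+O(\lambda).
\]
As $a$ is even, complex conjugation maps $U_a(t,0)$ to $U_a(-t,0)$, and hence $M$ to $M^*$. The spectral projections of $M$ are therefore real.

For small $\lambda$, the spectral subspace $X$ of $M$ near $z_0$ has a real orthonormal basis $\psi_\pm=\psi_\pm^0+O(\lambda)$, continuous in $(n,p)$. In this basis $M|_X=z_0e^{-iS}$, where $S$ is real and symmetric and
\[
S=(p-p_0)\,\mathrm{diag}(E_-,E_+)+O(\lambda).
\]
Put $\psi=(\psi_-+\psi_+)/\sqrt2$ and $p'=p-(S_{++}-S_{--})/\omega_0$. Then $p'=p_0+O(\lambda)$.

Let $\mathcal S(n,p)$ be the set of real states of the form $\gamma=|\psi\ra\la\psi|\oplus\gamma'$ on $X\oplus X^\perp$ such that $\gamma'$ commutes with $M$ and $\cE(\gamma)\le C$. This set is convex and weakly compact. It is not empty if $C$ is large, uniformly in $(n,p)$. To see this, take the state described before the proof, average it with its complex conjugate, and replace its block on $X$ by $|\psi\ra\la\psi|$.

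For $\gamma\in\mathcal S(n,p)$ define
\[
n'(x)=\la d,U_a(px,0)\,\gamma\,U_a(0,px)d\ra,\qquad|x|\le1/2 .
\]
This function is even, and its periodic extension belongs to $\mathcal N$. The correspondence which assigns to $(n,p)$ the set of these pairs $(n',p')$ has nonempty convex values and a closed graph. By the Kakutani--Fan theorem, such a correspondence on a compact convex subset of a Banach space has a fixed point.

At a fixed point $S_{++}=S_{--}$, so $\psi$ is an eigenvector of $M$ and $\gamma$ commutes with $M$. Therefore $\gamma_\uparrow(t)=\gamma_\downarrow(t)=U_a(t,0)\gamma U_a(0,t)$ is a solution of \eqref{HF} with period $p<p_*$ and finite energy.

Suppose that its occupation number were constant along a sequence $\lambda\to0$. Then $p\to p_0$, and a subsequence of the states converges weakly to $|\psi^0\ra\la\psi^0|\oplus\gamma'$, where $\psi^0=(\psi_-^0+\psi_+^0)/\sqrt2$ and $\gamma'$ commutes with $e^{-ip_0H}$. The map $\e\mapsto e^{-ip_0\e}$ is injective on $B$, so $\gamma'$ commutes with $H$. The occupation numbers thus converge to
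\[
\text{const}+\la d,\psi_-^0\ra\la d,\psi_+^0\ra\cos\omega_0t ,
\]
which is not constant. This contradiction completes the proof.
\end{proof}

\end{document}
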